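\documentclass[epj,nopacs]{svjour}
\usepackage{amsmath}
\begin{document}
\def\J{J/\psi}
\def\ccbar{c\bar c}
\def\Dp{\Delta_{\psi}}
\def\av#1{\langle #1\rangle}

\title{Limits on the narrowing of quarkonium spectra in statistical
and kinetic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Model calculations have suggested narrow rapidity and transverse
momentum spectra as a signature of $\J$ formed from off-diagonal charm
pairs. We derive limits on this narrowing which are independent of the
formation cross section. In a boost-invariant medium with a
flat-topped initial rapidity distribution, the width of the formed
$\J$ is at least $1/\sqrt2$ of the initial width, provided the binding
probability does not grow with the initial rapidity separation. For
statistical hadronization this proviso is not needed. The factor is
optimal, and a matching upper limit shows when narrowing must occur.
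The stronger narrowing predicted by the uniform-volume kinetic model
lies outside this range, and we show that a uniform volume by itself
bounds the width independently of the collision energy. For thermal
and Tsallis-like charm spectra with inverse slope at least $T_*$, and
dipole or isotropic gluon emission, we also obtain
$\av{P_T^2}\ge 2M_{\J}T_*$ at formation, with exact recoil.
}
\maketitle

\section{Introduction}
\label{intro}

Matsui and Satz argued that color screening in a deconfined medium
should reduce the yield of $\J$ \cite{matsuisatz}. At collider
energies a single collision contains many $\ccbar$ pairs, and the loss
can be offset by ``off-diagonal'' formation, in which the quark and
the antiquark come from different hard scatterings. This may happen at
hadronization \cite{stathad} or throughout the deconfined phase
\cite{kinetic}. The yield is quadratic in the amount of charm, but its
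normalization is uncertain, so that it is useful to have a signature
in the normalized spectra.

Thews \cite{thews} and Thews and Mangano \cite{thewsmangano} proposed
narrowing as such a signature. Their perturbative input for RHIC has
rms rapidity widths of 1.46 for single quarks, 1.25 for diagonal
pairs, and 1.03 for randomly combined pairs. Weighting the pairs with
the formation probability in a uniform volume reduced the width still
further. They found a narrower transverse momentum spectrum as well.
PHENIX later observed only a modest narrowing in rapidity
\cite{phenix}.

The rapidity dependence has since been calculated with statistical
hadronization \cite{andronic}, with rate equations \cite{zhaorapp} and
with three-dimensional transport \cite{liu}. Recent work couples the
transport of open and hidden charm \cite{fu}; see Refs.~\cite{reviews}
for the present status. Two special cases are elementary. Strictly
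local formation squares the charm distribution, and unweighted
averaging of two independent rapidities halves its variance. Apart
from these, the results known to us are evaluations for a chosen cross
section and a chosen transport model. Here we determine what is
possible when both are left free.

We attach to each quark an initial rapidity, with an even normalized
distribution $h(y)$ of variance $\Delta_0^2$. This can be the rapidity
of the quark itself. It can also be the rapidity of the diagonal pair
in which the quark was produced, and $h$ is then the $pp$ reference
distribution of Ref.~\cite{thews}. For now we take the initial
rapidity to be independent of the boost-invariant production
variables, such as masses and transverse momenta. This assumption is
removed in Sect.~\ref{nonfact}.

Let $W(y|y_1,y_2)$ be the probability density for a quark and an
antiquark with initial rapidities $y_1$ and $y_2$ to end as a $\J$ of
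rapidity $y$. As in the derivation of the quadratic law, we suppose
that only a small fraction of the charm is bound, so that $W$ does not
depend on the other pairs. The off-diagonal spectrum is then
\begin{equation}
\frac{dN_{\J}}{dy}\propto\int dy_1dy_2\,h(y_1)h(y_2)\,W(y|y_1,y_2).
\label{general}
\end{equation}
We introduce
\begin{equation}
z=\frac{y_1+y_2}{2},\qquad r=\frac{y_1-y_2}{2},\qquad w=y-z .
\end{equation}
If the charm is produced at the origin of a boost-invariant expansion
\cite{bjorken}, $W$ cannot depend on $z$. Hence
\begin{equation}
W=K(r)\,\Pi(w|r),
\label{kernel}
\end{equation}
where $K\ge0$ is the binding probability and $\Pi$ is the normalized
distribution of the rapidity shift $w$. All of the dynamics is
contained in these two functions, including drag, diffusion,
transverse flow, formation, recoil, dissociation and feed-down. We
consider symmetric collisions, for which $K$ is even and $\av{y}=0$.
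Brackets denote averages over the formed $\J$, and $\Dp^2=\av{y^2}$.

Some condition on the shape of $h$ is needed. We take $h$ to be
continuous, with $h=e^{-U}$ for $|y|<L\le\infty$ and $h=0$ outside,
and $U$ twice continuously differentiable. We call $h$
\emph{flat-topped} if
\begin{equation}
U''\ge0,\qquad U''(y)\ \mbox{is nondecreasing in}\ |y| .
\label{flat}
\end{equation}
Gaussians have this property. So does the distribution of pairs of
fixed mass from leading-order gluon fusion, with a gluon density
proportional to $x^{-\delta}(1-x)^n$. In that case
$x_{1,2}=e^{-L\pm y}$, and
\begin{equation}
\begin{split}
h&\propto(\cosh L-\cosh y)^n,\\
U''&=2n\sum_{k\ge1}k\,e^{-kL}\cosh ky .
\end{split}
\label{fusion}
\end{equation}

Let $\Delta_2^2$ be the variance of the normalized square of $h$. Our
main result is that for every flat-topped $h$, and all $K$ and $\Pi$,
\begin{equation}
\tfrac12\Delta_0^2+\av{w^2}-\av{r^2}\;\le\;\Dp^2\;\le\;
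\Delta_2^2+\av{w^2},
\label{main}
\end{equation}
where $\Delta_0^2/2\le\Delta_2^2\le\Delta_0^2$. Suppose in addition
that $K$ is nonincreasing in $|r|$, so that quarks which start farther
apart are not more likely to bind. Then the lower limit improves to
\begin{equation}
\Dp^2\;\ge\;\tfrac12\Delta_0^2+\av{w^2}.
\label{floor}
\end{equation}
Under these conditions the formation probability can only
\emph{broaden} the spectrum relative to that of $z$ for randomly
combined pairs. This is opposite to the trend found in
Refs.~\cite{thews,thewsmangano}.

\section{General limits on the rapidity width}
\label{limits}

We use two elementary facts. The first is Chebyshev's inequality, that
two nondecreasing functions of one variable have nonnegative
covariance. It implies that multiplying a distribution by a
nonincreasing factor, and normalizing again, cannot raise the mean of
a nondecreasing function. A nondecreasing factor cannot lower it. We
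refer to this as the reweighting rule.

The second fact is that the convolution of two even nonnegative
functions which are nonincreasing in $|y|$ has the same properties.
This follows by writing each as a superposition of centered boxes. It
applies in particular to $H=h*h$.

\subsection{Derivation}

According to Eqs.~\ref{general} and \ref{kernel}, the joint
distribution of $z$, $r$ and $w$ is proportional to
$G(z,r)K(r)\Pi(w|r)$, with
\begin{equation}
G(z,r)=h(z+r)\,h(z-r).
\end{equation}
The function $G$ is even in each argument. At fixed $r$, therefore,
$z$ has zero mean and is independent of $w$. It follows that
\begin{equation}
\Dp^2=\av{D(r)}+\av{w^2},\qquad
D(r)=\frac{\int z^2G\,dz}{\int G\,dz}.
\label{decomp}
\end{equation}
The function $D$ is fixed by $h$ alone, and $D(0)=\Delta_2^2$.

For randomly combined pairs $r$ has the distribution
$\rho(r)=2H(2r)$, and $z$ has variance $\Delta_0^2/2$. This gives the
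sum rule
\begin{equation}
\int\rho(r)D(r)\,dr=\tfrac12\Delta_0^2 .
\label{sumrule}
\end{equation}
For the formed $\J$, the distribution of $r$ is proportional to
$K\rho$.

For $z,r\ge0$ and $z+r<L$, Eq.~\ref{flat} gives
\begin{equation}
\frac{\partial^2\ln G}{\partial z\,\partial r}
=U''(z-r)-U''(z+r)\le0 .
\label{mixed}
\end{equation}
(Potentials with nondecreasing $U''$, and their treatment in sum and
difference variables, are familiar from the work of Ellis, Monroe and
Newman on ferromagnets \cite{emn}. The next step is a standard
argument of total positivity \cite{karlin}.) If $0\le r<r'<L$, the
ratio $G(z,r')/G(z,r)$ is thus nonincreasing in $|z|$, and it vanishes
beyond $|z|=L-r'$. By the reweighting rule, the mean at fixed $r$ of
any nondecreasing function of $|z|$ is nonincreasing in $|r|$. In
particular this holds for $D(r)$.

The inequality $\av{D}\le D(0)$ now gives the upper limit in
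Eq.~\ref{main}. The sum rule gives $\Delta_2^2\ge\Delta_0^2/2$, and
reweighting $h$ by $h$ gives $\Delta_2^2\le\Delta_0^2$. If $K$ is
nonincreasing in $|r|$, the replacement of $\rho$ by $K\rho$ cannot
lower the mean of $D$. Then $\av{D}\ge\Delta_0^2/2$, which proves
Eq.~\ref{floor}.

For arbitrary $K$ we must limit the rate at which $D$ can fall. Fix
$0<r<L$, and let an overbar denote the average over $z>0$ with weight
$G(z,r)$. Define
\begin{equation}
\lambda(r)=G(0,r)\Big/\int_0^\infty G(z,r)\,dz .
\end{equation}
We differentiate $D$, insert the identity
$\partial_rG=\partial_zG+2U'(z-r)G$, and integrate the first term by
parts. The result is
\begin{equation}
D'=\lambda D-2\overline{z}+2\,\overline{(z^2-D)\,U'(z-r)} .
\end{equation}
The last term is nonnegative by Chebyshev's inequality, since $U'$ is
nondecreasing. The first two terms are the average of
$\lambda z^2-2z$, which is at least $-1/\lambda$.

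Equation \ref{mixed} also gives $G(z,r)/G(0,r)\le G(z,0)/G(0,0)$.
Since $h\le h(0)$, we find
\begin{equation}
\lambda(r)\ge\lambda(0)=\frac{2h(0)^2}{\int h^2dy}\ge2h(0),
\end{equation}
and hence $-D'\le1/[2h(0)]$. Moreover $\rho\le2h(0)$. We now subtract
$D(r)$ from the sum rule and drop the region $|r'|>r$, where the
integrand is not positive:
\begin{equation}
\begin{split}
\tfrac12\Delta_0^2-D(r)
&\le\int_{-r}^{r}\rho(r')\,[D(r')-D(r)]\,dr'\\
&\le\int_{-r}^{r}(r-|r'|)\,dr'=r^2 .
\end{split}
\end{equation}
Substitution in Eq.~\ref{decomp} proves the lower limit in
Eq.~\ref{main}.

For nonincreasing $K$ there is also a limit which refers only to a
central rapidity window. The function $G$ is even and log-concave in
$z$, so a shift by $w$ cannot increase its weight in an interval
$(-a,a)$. Repeating the proof of Eq.~\ref{floor} with the step
function $\theta(|z|-a)$ in place of $z^2$, we obtain for every $a>0$
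\begin{equation}
\frac{N_{\J}(|y|<a)}{N_{\J}}\le\int_{-2a}^{2a}H(y)\,dy .
\label{window}
\end{equation}

\subsection{Equality and the criterion for narrowing}

For any flat-topped $h$, the upper limit in Eq.~\ref{main} is reached
when $K$ is concentrated at $r=0$, and Eq.~\ref{floor} is an equality
for constant $K$. For a Gaussian, $D$ is constant and the two
coincide, so that
\begin{equation}
\Dp^2=\tfrac12\Delta_0^2+\av{w^2}
\end{equation}
for every $K$. The factor $1/2$ is therefore optimal.

The shape condition cannot be omitted. For $h\propto1/\cosh y$ the
curvature $U''$ is positive but decreasing. In this case
$\Delta_0^2=\pi^2/4$ and $\Delta_2^2=\pi^2/12$, so that local
formation reduces the variance by a factor of three.

For flat-topped $h$, narrowing must occur if
$\av{w^2}<\Delta_0^2-\Delta_2^2$. With nonincreasing $K$ it cannot
occur if $\av{w^2}\ge\Delta_0^2/2$. For a Gaussian these two
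conditions exhaust all cases. Narrowing thus signals off-diagonal
formation together with limited transport in rapidity.

\subsection{Dependence on mass and transverse momentum}
\label{nonfact}

In perturbative QCD the initial width depends on the mass and the
transverse momenta. Let $\alpha$ and $\beta$ denote these variables
for the two production processes. We assume that each conditional
distribution $h_\alpha=e^{-U_\alpha}$ is flat-topped, that $h_\alpha'$
vanishes at the ends of its range, and that
\begin{equation}
I_\alpha=\int h_\alpha U_\alpha''\,dy
\end{equation}
is finite. For Eq.~\ref{fusion} these conditions hold if $n>1$. We
also take each $K_{\alpha\beta}(r)$ to be even and nonincreasing in
$|r|$.

We can then adapt the argument of Cram\'er and Rao \cite{cramer}. At
fixed $\alpha,\beta,r,w$ the distribution of $z$ is proportional to
$e^{-S}$, with $S=U_\alpha(z+r)+U_\beta(z-r)$. Integration by parts in
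$z$ gives $\av{yS'}=1$ and $\av{S'^2}=\av{S''}$. Both relations
survive averaging over $r$ and $w$. At fixed $\alpha$ and $\beta$ the
Schwarz inequality then gives
\begin{equation}
\av{y^2}\,\av{U_\alpha''(y_1)+U_\beta''(y_2)}\ge1 .
\end{equation}

Here $y_1$ is distributed as $h_\alpha$ times a convolution of
$K_{\alpha\beta}$ with $h_\beta$. The latter factor is nonincreasing
in $|y_1|$, so the reweighting rule gives
$\av{U_\alpha''}\le I_\alpha$. The same holds for $\beta$. Averaging
over the formed $\J$, we find
\begin{equation}
\Dp^2\ge\left\langle\frac{1}{I_\alpha+I_\beta}\right\rangle .
\label{fisher}
\end{equation}
For Gaussians $I_\alpha$ is the inverse variance, and no condition on
$K_{\alpha\beta}$ is needed. Equal widths then reproduce the factor
$1/2$. Since the two distributions may differ, Eq.~\ref{fisher} also
applies to $B_c$ formation.

\section{Statistical hadronization}
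\label{stat}

In this model we need no assumption about $K$, and the volume need not
be boost invariant. Suppose that a quark with initial rapidity $y_1$
hadronizes at space-time rapidity $\eta=y_1+a$. The displacement $a$
is independent of $y_1$ and may have any even distribution $P(a)$ of
finite variance. It need not be diffusive, or peaked at zero. The
charm distribution at hadronization is $u=h*P$.

Let $V(\eta)$ be the volume per unit $\eta$. We take it to be even,
nonincreasing in $|\eta|$, and positive wherever there is charm. At a
common hadronization temperature, charm conservation gives a fugacity
$\gamma_c\propto u/V$ \cite{stathad,andronic}. The term quadratic in
the charm number is then
\begin{equation}
\frac{dN_{\J}}{d\eta}\propto\gamma_c^2V\propto
\frac{u(\eta)^2}{V(\eta)} .
\end{equation}
Thermal motion adds a variance $\Delta_{\rm th}^2$ in passing from
$\eta$ to $y$. By the reweighting rule the factor $1/V$ can only
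increase the width, so it is enough to consider $u^2$.

The function $u^2$ has the form of Eq.~\ref{general}, with
$W=P(a)P(b)$, $a=\eta-y_1$ and $b=\eta-y_2$. Here $w^2-r^2=ab$.
Integration over $\eta$ shows that $a$ and $b$ have the joint weight
$P(a)P(b)H(a-b)$. Since $P$ is even, $\av{ab}$ is a positive multiple
of
\begin{equation}
\int_0^\infty\!da\int_0^\infty\!db\;ab\,P(a)P(b)\,[H(a-b)-H(a+b)] .
\end{equation}
The bracket is nonnegative, and hence $\av{w^2}\ge\av{r^2}$.
Transport which brings distant quarks together also displaces their
meeting point by at least as much in the mean square. The lower limit
in Eq.~\ref{main} now gives
\begin{equation}
\Dp^2\ge\tfrac12\Delta_0^2+\Delta_{\rm th}^2
\label{statfloor}
\end{equation}
for every flat-topped $h$ and all such $P$ and $V$.

As an example, take constant $V$ and Gaussian $h$ and $P$, the latter
with variance $\Delta_P^2$. Then
$\Dp^2=(\Delta_0^2+\Delta_P^2)/2+\Delta_{\rm th}^2$. The limit is
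reached as $\Delta_P\to0$, and the narrowing disappears when
$\Delta_P^2+2\Delta_{\rm th}^2$ reaches $\Delta_0^2$.

\subsection{Comparison with RHIC measurements}

A lower limit on the width turns an observed narrowing into a lower
limit on the off-diagonal fraction $x$ of the yield. Let $h$ be the
distribution of diagonal pairs. In a boost-invariant medium, a $\J$
from a diagonal pair has the rapidity of that pair plus an independent
shift. Its variance is at least $\Delta_0^2$, however strongly it is
suppressed.

Whenever Eq.~\ref{floor} or Eq.~\ref{statfloor} applies in such a
medium, the width of the total spectrum therefore obeys
$\Delta_{AA}^2\ge(1-x/2)\Delta_0^2$. Equivalently,
\begin{equation}
x\ge2\left(1-\frac{\Delta_{AA}^2}{\Delta_0^2}\right).
\label{fraction}
\end{equation}
This involves neither the total charm cross section nor any reaction
rate.

At 200 GeV, PHENIX quotes an rms width of $1.41\pm0.03$ in $pp$
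collisions. The Au-Au values are $1.32\pm0.06$ and $1.30\pm0.05$ in
the 0--20\% and 20--40\% centrality classes \cite{phenix}. If the $pp$
value is used for $\Delta_0$, even a purely off-diagonal yield has a
width of at least $1.00\pm0.02$. With the errors treated as
independent, the right side of Eq.~\ref{fraction} is $0.25\pm0.18$ and
$0.30\pm0.15$ for the two classes.

These numbers are only an illustration. The data cover $|y|<2.2$, the
medium at RHIC is only approximately boost invariant, and cold nuclear
matter effects should be included in $\Delta_0$.

\section{Kinetic formation}
\label{kin}

Let $m$ and $M\le2m$ be the masses of the quark and the $\J$, and let
$f$ be the common phase space density of $c$ and $\bar c$. The local
rate of the reaction $c(p_1)+\bar c(p_2)\to\J(P)+g$ is
\begin{equation}
\frac{dN_{\J}}{d^4x\,d^3P}=\int d^3p_1d^3p_2\,f(p_1)f(p_2)\,
v_{\rm rel}\frac{d\sigma_F}{d^3P},
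\label{rate}
\end{equation}
with the flux velocity \cite{landau}
\begin{equation}
v_{\rm rel}=\frac{\sqrt{(p_1\cdot p_2)^2-m^4}}{E_1E_2}.
\label{flux}
\end{equation}

We write $Q=p_1+p_2$ and $s=Q^2$. In the pair rest frame the $\J$ has
energy and momentum
\begin{equation}
E^*=\frac{s+M^2}{2\sqrt s},\qquad p^*=\frac{s-M^2}{2\sqrt s}.
\end{equation}
For any null vector $\ell$, the ratio $\ell\cdot P/\ell\cdot Q$ lies
between $(E^*-p^*)/\sqrt s=M^2/s$ and $(E^*+p^*)/\sqrt s=1$. Applying
this to the two beam directions, we find that the rapidities of the
$\J$ and of the reacting pair satisfy
\begin{equation}
|y-y_Q|\le\xi\equiv\ln(\sqrt s/M).
\label{xi}
\end{equation}

\subsection{Longitudinal expansion}

Equations \ref{main} and \ref{floor} apply to general charm transport
in a boost-invariant plasma. In the two extremes of strong and weak
interaction, no separate assumption on $K$ is needed.

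Suppose first that the quarks are locally thermalized and diffuse in
$\eta$. At each proper time and transverse position their density is
proportional to some $u=h*P$ with even $P$. The contribution to the
final spectrum is $u^2$, convolved with an even function which
describes thermal motion, recoil and later dissociation. By
Sect.~\ref{stat} each contribution has variance at least
$\Delta_0^2/2$, and so does their sum.

Suppose instead that the quarks keep their initial momenta, as in
Ref.~\cite{thews}. We now let $h$ be the single-quark distribution. A
freely moving quark stays at $\eta=y$, so two quarks can meet only if
$r=0$. Then $y_Q=z$, and Eqs.~\ref{decomp} and \ref{xi} give
\begin{equation}
\tfrac12\Delta_0^2\le\Delta_2^2\le\Dp^2\le\Delta_2^2+\av{\xi^2}.
\label{free}
\end{equation}
Losses by dissociation affect only the average of $\xi^2$.

For a numerical example we take a Gaussian with the single-quark width
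1.46 of Ref.~\cite{thewsmangano}. We also adopt the default cutoff of
that work, $\sqrt s<M+3$ GeV, which gives $\xi<0.68$. Then
\begin{equation}
1.03\le\Dp\le1.24
\label{range}
\end{equation}
for every differential cross section below the cutoff. The whole
interval lies below the diagonal width 1.25, so that with this input
narrowing is certain. However, the spectrum predicted in
Refs.~\cite{thews,thewsmangano} is narrower than that of random pairs,
whose width is 1.03. It lies outside the allowed range.

\subsection{Uniform volume}

The formation formula of Refs.~\cite{thews,thewsmangano} corresponds
to Eq.~\ref{rate} with quarks of all rapidities spread over one volume
$V(t)$. The flux velocity must then be evaluated in the frame which
defines $V$ and $t$. Since $E_i=m_{Ti}\cosh y_i$, it supplies a factor
$1/(\cosh y_1\cosh y_2)$. All other dynamical factors are boost
invariant.

Equation \ref{decomp} therefore still holds, provided that $G$ is
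multiplied by
\begin{equation}
\frac{1}{\cosh(z+r)\cosh(z-r)}
=\frac{1}{\sinh2r}\int_{-r}^{r}\frac{da}{\cosh^2(z+a)} .
\end{equation}
As a distribution in $z$ this is the convolution of $1/\cosh^2z$ with
a box, and its variance is $\pi^2/12+r^2/3$. The factor $G$ is
nonincreasing in $|z|$, and can only lower that value. Thus
\begin{equation}
\Dp^2\le\frac{\pi^2}{12}+\frac13\av{r^2}+\av{w^2},
\label{box}
\end{equation}
with equality in the limit of a flat charm distribution.

The last two terms are limited by kinematics. From
$m_{T1}m_{T2}\ge m^2+p_{T1}p_{T2}$ we obtain $\sqrt s\ge2m\cosh r$.
Since $y_Q$ lies between $y_1$ and $y_2$, we also have
$|w|\le|r|+\xi$. For a fixed cutoff on $s$, the width in a uniform
volume is therefore bounded independently of the collision energy. By
contrast, the lower limit in Eq.~\ref{free} grows without bound as the
charm distribution widens.

The effect matters already at RHIC. For weak binding and formation at
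threshold, Eq.~\ref{box} gives $\Dp\le\pi/\sqrt{12}\approx0.91$, below
the range in Eq.~\ref{range}. A uniform volume thus produces a narrow
peak even from a charm distribution which has no peak at all, and this
part of the narrowing disappears when position and rapidity are
correlated by the expansion. We have not repeated the numerical
calculation of Ref.~\cite{thewsmangano}, and so do not determine how
much of the narrowing in its curves has this origin.

\subsection{Transverse momentum}

Lorentz invariance of the reaction also limits the transverse
narrowing. We work in the rest frame of a fluid cell, and take $f$ to
be symmetric about the beam axis. We assume that at fixed $p_z$
\begin{equation}
\ln f\ \mbox{is convex in}\ E,\qquad
-\frac{\partial\ln f}{\partial E}\le\frac{1}{T_*}.
\label{slope}
\end{equation}
In other words, the inverse slope is at least $T_*$ and does not
decrease with energy.

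A Boltzmann distribution satisfies this with $T_*=T$, as does the
Tsallis form $[1+(E-m)/nT]^{-n}$. The free-streaming distribution
$\delta(p_z)(p_0^2+p_T^2)^{-\nu}$ satisfies it for $p_0^2\le2m^2$,
with $T_*=p_0^2/(2\nu m)$.

We first fix $s$ and $Q_z$, so that the total cross section is a
constant factor. After integration over azimuth,
$d^4Q=\pi\,ds\,dQ_z\,dQ^0$. The pair energy
$Q^0\ge E_0\equiv(s+Q_z^2)^{1/2}$ thus has a distribution proportional
to
\begin{equation}
A(Q^0)=\int d\Omega\,f(p_1)f(p_2),
\end{equation}
where $\Omega$ is the quark direction in the pair rest frame.

Pairs with $Q^0=E_0\cosh t$ are obtained from those with $Q_T=0$ by a
transverse boost of rapidity $t$. The boost preserves $d\Omega$ and
each $p_z$. The quark energies become $E_i\cosh t+p_{ix}\sinh t$,
which are convex in $t$. By Eq.~\ref{slope}, $\ln f+E/T_*$ is a convex
nondecreasing function of $E$, and so it is also convex in $t$.

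Exponentiating and integrating over $\Omega$, we see that
$A\,e^{Q^0/T_*}$ is convex in $t$. It is even by azimuthal symmetry,
and hence nondecreasing in $Q^0$. The reweighting rule then shows that
$\epsilon=Q^0-E_0$ has $\av{\epsilon}\ge T_*$ and
$\av{\epsilon^2}\ge2T_*^2$. Since $Q_T^2=2E_0\epsilon+\epsilon^2$ and
$E_0\ge\sqrt s$, we have at each $s$
\begin{equation}
\av{Q_T^2}_s\ge2T_*\sqrt s+2T_*^2 .
\label{pairpt}
\end{equation}

To include the recoil we write $P=(E^*/\sqrt s)\,Q+p^*e$, where $e$ is
a unit spacelike vector orthogonal to $Q$. For an unpolarized
reaction, the mean of $e$ is $p_1-p_2$ times a function of $s$. It
averages to zero at fixed $Q$, because the weight in Eq.~\ref{rate} is
symmetric in the two momenta. Therefore
\begin{equation}
\av{P_T^2}_s=\frac{E^{*2}}{s}\av{Q_T^2}_s+p^{*2}\av{e_T^2}_s .
\label{recoil}
\end{equation}

Let $\theta$ be the emission angle relative to the quark axis in the
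pair rest frame, and suppose that $\av{\cos^2\theta}\le1/2$ at each
$s$. This includes isotropic emission and the dipole form
$\sin^2\theta$ of Ref.~\cite{thewsmangano}, for which the values are
$1/3$ and $1/5$. The mean square of the component of $e$ along any
fixed direction in that frame lies between $\av{\cos^2\theta}$ and
$\av{\sin^2\theta}/2$, and so is at most $1/2$.

We return to the fluid frame by a transverse boost followed by a
longitudinal one. Neither step reduces $e_T^2$, since $e$ initially
has no time component. Hence $\av{e_T^2}_s\ge1/2$. Using
$E^*+p^*=\sqrt s$, we can combine Eqs.~\ref{pairpt} and \ref{recoil}
into
\begin{equation}
\av{P_T^2}_s\ge2T_*E^*
+\frac12\left(p^*-\frac{2T_*E^*}{\sqrt s}\right)^2\ge2MT_* .
\label{ptrest}
\end{equation}
The last bound does not depend on $s$, and so holds for every
$\sigma_F(s)$ and every binding energy.

The coefficient 2 cannot be raised. Thermal quarks which bind at
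threshold with $M=2m$ give exactly $2MT+2T^2$, and this approaches the
bound as $T/M\to0$. If nothing is assumed about the emission angle, we
can drop the last term in Eq.~\ref{recoil}. The minimum of
$E^{*2}/\sqrt s$ occurs at $s=3M^2$, and the bound then holds with 2
replaced by $8\sqrt3/9\approx1.54$.

Finally, let the cell move with transverse four-velocity $u_T$ along
the $x$ axis. By azimuthal symmetry this adds
$u_T^2\av{P_x^2+(P^0)^2}$ to $\av{P_T^2}$, with the average taken in
the cell frame. Equation \ref{ptrest} becomes
\begin{equation}
\av{P_T^2}\ge2MT_*+u_T^2\,(M^2+3MT_*).
\label{ptflow}
\end{equation}
This can be averaged over all formation points, with any survival
probability which is independent of momentum.

Thews observed numerically that $\av{P_T^2}$ reflects the charm
spectrum and is insensitive to the details of the reaction
\cite{thewspt}. Equation \ref{ptflow} makes one side of that
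observation exact. Unlike our rapidity limits, it does not include
momentum-dependent dissociation or rescattering of the $\J$. As in
Ref.~\cite{thews}, stimulated gluon emission is omitted from
Eq.~\ref{rate}.

\section{Summary}

The narrowing produced by off-diagonal formation can be bounded
without knowledge of the formation cross section. For dilute charm
with a flat-topped distribution in a boost-invariant medium, the $\J$
rapidity width obeys Eq.~\ref{main}. It is at least $1/\sqrt2$ of the
initial width whenever the binding probability does not grow with the
initial separation. The same optimal limit holds for statistical
hadronization, and for kinetic formation from diffusing or freely
streaming quarks. A measured narrowing then gives a lower limit on the
off-diagonal fraction, Eq.~\ref{fraction}.

The prediction that formation narrows the rapidity spectrum survives
under an explicit condition on the rapidity shift, but the effect is
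smaller than that predicted for a uniform volume. In the transverse
direction, the spectrum at formation obeys Eq.~\ref{ptflow}, so that
its width limits both the charm inverse slope and the flow at the time
of formation. The main cases not covered here are kinetic formation in
a medium which varies strongly with rapidity, and the effect of
momentum-dependent dissociation on the transverse limit.

\begin{thebibliography}{99}
\bibitem{matsuisatz} T. Matsui, H. Satz, Phys. Lett. B \textbf{178},
416 (1986).
\bibitem{stathad} P. Braun-Munzinger, J. Stachel, Phys. Lett. B
\textbf{490}, 196 (2000).
\bibitem{kinetic} R. L. Thews, M. Schroedter, J. Rafelski, Phys. Rev.
C \textbf{63}, 054905 (2001).
\bibitem{thews} R. L. Thews, Eur. Phys. J. C \textbf{43}, 97 (2005),
hep-ph/0504226.
\bibitem{thewsmangano} R. L. Thews, M. L. Mangano, Phys. Rev. C
\textbf{73}, 014904 (2006), nucl-th/0505055.
\bibitem{phenix} A. Adare et al. (PHENIX), Phys. Rev. Lett.
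\textbf{98}, 232301 (2007), nucl-ex/0611020, Table II.
\bibitem{andronic} A. Andronic, P. Braun-Munzinger, K. Redlich,
J. Stachel, Nucl. Phys. A \textbf{789}, 334 (2007); Phys. Lett. B
\textbf{652}, 259 (2007), nucl-th/0701079.
\bibitem{zhaorapp} X. Zhao, R. Rapp, Eur. Phys. J. C \textbf{62}, 109
(2009), arXiv:0810.4566.
\bibitem{liu} Y. Liu, Z. Qu, N. Xu, P. Zhuang, J. Phys. G \textbf{37},
075110 (2010), arXiv:0907.2723.
\bibitem{fu} K. Fu, B. Wu, R. Rapp, arXiv:2603.04674.
\bibitem{reviews} A. Andronic, P. Braun-Munzinger, K. Redlich,
J. Stachel, arXiv:2604.07564; Y. Akamatsu, J.-P. Blaizot,
M. \'A. Escobedo, arXiv:2612.02109.
\bibitem{bjorken} J. D. Bjorken, Phys. Rev. D \textbf{27}, 140 (1983).
\bibitem{emn} R. S. Ellis, J. L. Monroe, C. M. Newman, Commun. Math.
Phys. \textbf{46}, 167 (1976).
\bibitem{karlin} S. Karlin, \textit{Total Positivity} (Stanford
University Press, 1968).
\bibitem{cramer} C. R. Rao, Bull. Calcutta Math. Soc. \textbf{37}, 81
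(1945); H. Cram\'er, \textit{Mathematical Methods of Statistics}
(Princeton University Press, 1946).
\bibitem{landau} L. D. Landau, E. M. Lifshitz, \textit{The Classical
Theory of Fields}, 4th edn. (Pergamon, 1975), Sect.~12.
\bibitem{thewspt} R. L. Thews, hep-ph/0510390.
\end{thebibliography}

\end{document}
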